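# On explicit solutions and collapse times for classical Calogero–Moser systems in external fields with any number of particles

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Burgers–Hopf solutions of the Calogero–Moser system in a quartic external field are summed for every number of particles $N$, and the initial conditions leading to collapse are determined exactly. The sharp bound for the collapse time is found, together with its large-$N$ asymptotics. For concave fields, the motions existing at all positive times are classified for arbitrary initial momenta.

## 1. Introduction

The Calogero–Moser system [1] remains integrable in a quartic external field [2]. Its Hamiltonian is

$$H=\sum_{i=1}^N\Big(\frac{p_i^2}{2}+W(x_i)\Big)+\sum_{i<j}\frac{a}{(x_i-x_j)^2},\qquad W(x)=\gamma_1x^4+\gamma_2x^2+\gamma_3x. \tag{1}$$

For $a<0$ the particles may collide in finite time. This is called collapse. Inozemtsev and Meshcheryakov [3] used the Burgers–Hopf equation to show that, for

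$$a=-A^2,\quad \gamma_1=-\alpha^2/2,\quad \gamma_2=-\alpha\beta,\quad \gamma_3=-\alpha A(N-1), \tag{2}$$

an $N$-parameter family of motions is given by the zeros of a polynomial that evolves linearly. Related first-order systems appear in [4].

Meshcheryakov and Meshcheryakova [5], extending [6], studied these motions for $\beta=0$ and $N=2,3,4$. They gave estimates of the collapse time and concluded that collapse cannot be avoided for $N\ge3$. They left the summation of the solution and the estimates for $N>4$ open. We know of no later treatment of this problem.

The linear operator involved is that of the quasi-exactly solvable quartic oscillator [7]. Eremenko and Gabrielov [8] classified its real eigenvalues by the number of real zeros of the eigenpolynomial. Shapiro and Tater [9] described its spectrum at $\beta=0$. To decide whether collapse occurs, one must control the zeros of arbitrary combinations of eigenpolynomials, including those with non-real eigenvalues. A noisy version of the first-order motion was studied in the limit $N\to\infty$ by Allez and Dumaz [10], who found a transition between a confined state and a flowing state.

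Here we solve the problem for every $N\ge2$ and all constants in (2) with $\alpha A\ne0$. The Burgers–Hopf motions form two branches, exchanged by time reversal. One branch never collapses. On the other, every motion collapses except those on a single closed curve (Theorem 2), so the conclusion of [5] has exceptions for every $N$. We then find the exact supremum of the collapse time (Theorem 3) and its asymptotics (Theorem 4). Finally, for concave $W$, we remove the restrictions on the momenta and on $\gamma_3$ (Theorem 5).

## 2. Three-parameter class of potentials

Measure $x$ in units of the real cube root $(A/\alpha)^{1/3}$, and $t$ in units of $|A\alpha^2|^{-1/3}$. One parameter remains:

$$b=\beta/(\alpha A^2)^{1/3}.$$

The class considered in [5] is $b=0$. Up to an additive constant, (1) becomes

$$H=\tfrac12|p|^2-\tfrac12|F(x)|^2,\qquad F_i=x_i^2+b+\sum_{j\ne i}\frac1{x_i-x_j}. \tag{3}$$

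We work in the convex chamber $x_1<\dots<x_N$. A motion is *regular* as long as its coordinates are finite and distinct. Inequalities between vectors are understood componentwise.

The Jacobian matrix $F'$ is symmetric, and its off-diagonal entries $(x_i-x_j)^{-2}$ are positive. The equations of motion are $\ddot x=F'F$. They are therefore satisfied by the solutions of

$$\dot x=\sigma F(x),\qquad \sigma=\pm1. \tag{4}$$

These are the two Burgers–Hopf branches.

Let $\mathcal P$ be the space of real polynomials of degree at most $N$. It is preserved by

$$T=-\tfrac12\partial_x^2-(x^2+b)\partial_x+Nx,$$

since

$$Tx^j=(N-j)x^{j+1}-bj\,x^{j-1}-\tfrac12j(j-1)x^{j-2}. \tag{5}$$

Put

$$\phi(\cdot,t)=e^{\sigma tT}\phi(\cdot,0),\qquad \phi(x,0)=\prod_i\big(x-x_i(0)\big). \tag{6}$$

A simple zero of $\phi$ has velocity $-\phi_t/\phi_x=\sigma\big(x_i^2+b+\phi_{xx}/(2\phi_x)\big)=\sigma F_i$. Thus the zeros of (6) solve (4). This is the method of [3].

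A particle can also reach infinity in finite time. We regard a polynomial of degree $N-m$ as having a real zero of multiplicity $m$ at infinity. In terms of $y=-1/x$ and the polynomial $y^N\phi(-1/y)$, the operator is

$$T=-\tfrac12y^4\partial_y^2-\big(1+by^2-(N-1)y^3\big)\partial_y+Nby-\tfrac12N(N-1)y^2. \tag{7}$$

A simple zero therefore crosses $y=0$ with $\dot y=\sigma$. For $\sigma=1$ it leaves at $x=+\infty$ and returns from $x=-\infty$.

In Sections 3 and 4 we continue the motion through such passages by (6), and collapse means that $\phi$ acquires a multiple zero. The time bounds of Sections 5–7 concern regular motion, with no continuation.

## 3. Two to five particles

By (5), the characteristic polynomial $D=D_N$ of $T$ follows from the recurrence (cf. [9])

$$D_j=\lambda D_{j-1}+bj(N-j+1)D_{j-2}+\tfrac12j(j-1)(N-j+1)(N-j+2)D_{j-3},$$

with $D_{-2}=0$, $D_{-1}=1$, $D_0=\lambda$. For $b=0$ and $N=2,3,4,5$ it equals, respectively,

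$$\lambda^3+2,\qquad \lambda(\lambda^3+12),\qquad \lambda^2(\lambda^3+42),\qquad \lambda^6+112\lambda^3+400. \tag{8}$$

In particular, $T$ is not nilpotent for $N=3$. The relation $\hat T^4=0$ in [5] comes from the entry $\hat T_{02}$, which is printed there with the sign opposite to that of the general formula for $\hat T_{k,k+2}$. We do not use the formulas of [5].

For $N=2,3$, the non-real eigenvalues in (8) correspond to the invariant planes

$$N=2:\quad \operatorname{span}\{2x+\nu,\ x^2+\nu x\},\qquad \nu^3=2,$$

$$N=3:\quad \operatorname{span}\{2x^2+\nu x,\ x^3+\nu x^2-1\},\qquad \nu^3=12.$$

In both cases the two basis polynomials have strictly interlacing real zeros. Every nonzero element of the plane thus has $N$ distinct real zeros, and the corresponding motion never collapses. We show next that there is exactly one such plane for every $N$ and $b$.

## 4. $N$ particles: explicit solutions

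For nonzero $f\in\mathcal P$, let $z(f)$ be the number of real zeros, counted with multiplicity and including infinity. Then $z(f)\equiv N\pmod 2$. Call $f$ *plain* if all its real zeros are simple. Plain polynomials form an open set on which $z$ is locally constant. Write $f_t=e^{tT}f$.

The following lemma is a form of Sturm's theorem on zeros of solutions of parabolic equations [11]. We give a proof because (7) degenerates at infinity.

**Lemma 1.** *For small $t>0$ both $f_t$ and $f_{-t}$ are plain. Moreover $z(f_t)=z(f)$, while $z(f_{-t})$ is the number of distinct real zeros of $f$ of odd multiplicity. Hence $z(f_t)$ is nondecreasing on $\mathbb R$, and it jumps exactly when $f_t$ is not plain.*

*Proof.* Non-real zeros stay non-real for a short time. Consider a real zero $y_0$ of multiplicity $m$. Use the coordinate $y=x$ if the zero is finite, and $y=-1/x$ otherwise. In either case

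$$T=-\tfrac12y^\mu\partial_y^2-v(y)\partial_y+w(y),$$

where $v,w$ are polynomials and $\mu=0$ or $\mu=4$, respectively. Let $\dot Y=v(Y)$, $Y(0)=y_0$. When $\mu=4$, formula (7) gives $Y(t)=t+O(t^3)$.

Put $\delta=\varepsilon^{(\mu+1)/2}$ and

$$\Psi(\eta,s)=\delta^{-m}f_{\varepsilon s}\big(Y(\varepsilon s)+\delta\eta\big),\qquad |s|\le1,$$

with $f_t$ written in the chosen coordinate. This polynomial in $\eta$ has degree at most $N$ and satisfies

$$\Psi_s=-\frac{\varepsilon}{2\delta^2}(Y+\delta\eta)^\mu\Psi_{\eta\eta}-\frac{\varepsilon}{\delta}\big(v(Y+\delta\eta)-v(Y)\big)\Psi_\eta+\varepsilon\, w(Y+\delta\eta)\Psi .$$

This is a linear ordinary differential equation in $\mathcal P$. As $\varepsilon\to0$, its coefficients converge uniformly to those of $\Psi_s=-\frac12s^\mu\Psi_{\eta\eta}$. Also $\Psi(\eta,0)\to C\eta^m$ with $C\ne0$. Therefore

$$\Psi(\eta,\pm1)\to C\exp\Big(\mp\frac{\partial_\eta^2}{2(\mu+1)}\Big)\eta^m .$$

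For the upper sign, the limit is a rescaled Hermite polynomial with $m$ simple real zeros. For the lower sign, these zeros are multiplied by $i$. One of them is then real if $m$ is odd, and none is real if $m$ is even.

By Hurwitz's theorem and symmetry under conjugation, the $m$ zeros of $f_{\pm\varepsilon}$ near $y_0$ have the same properties. ∎

List the roots of $D$, with multiplicity, as $\lambda_0,\dots,\lambda_N$ in order of decreasing real part. The next proof adapts an argument known for cyclic feedback systems [12].

**Theorem 1.** *For every real $b$ there is a $T$-invariant decomposition*

$$\mathcal P=\Pi_0\oplus\Pi_1\oplus\dots\oplus\Pi_{\lfloor N/2\rfloor}$$

*with the following properties.*

1. *Each $\Pi_k$ is a plane carrying the eigenvalues $\lambda_{2k},\lambda_{2k+1}$, except that for even $N$ the last space is a line carrying $\lambda_N$. Moreover $\operatorname{Re}\lambda_{2k+1}>\operatorname{Re}\lambda_{2k+2}$.*
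2. *Every nonzero element of $\Pi_k$ is plain and has $N-2k$ real zeros.*
3. *Let $k_{\min}$ and $k_{\max}$ be the least and greatest indices of the nonzero components of $f$. Then $z(f_t)=N-2k_{\min}$ for large positive $t$, and $z(f_t)=N-2k_{\max}$ for large negative $t$.*

*Proof.* Let $L_\rho$ be the real invariant subspace belonging to the eigenvalues with real part $\rho$. Let $L_\rho^0\subset L_\rho$ be spanned by the real and imaginary parts of the eigenvectors.

On $L^0_\rho$ the operators $U_t=e^{-\rho t}e^{tT}$ are orthogonal in a suitable norm. Hence $U_{t_n}\to1$ for some sequence $t_n\to\infty$.

Suppose a nonzero $f\in L_\rho^0$ is not plain. For small $t>0$, Lemma 1 shows that $f_{-t}$ is plain and $z(f_{-t})<z(f_t)$. Since $U_{t_n}f_{-t}\to f_{-t}$, we have $z(f_{t_n-t})=z(f_{-t})$ for large $n$. This contradicts monotonicity. So all nonzero elements of $L^0_\rho$ are plain. A projective space is connected, so $z$ takes a single value $z_\rho$ on them.

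Now take any $f\neq0$. Let $\rho_+$ and $\rho_-$ be the greatest and least $\rho$ for which $f$ has a nonzero component in $L_\rho$. By the Jordan form, all limit points of $f_t/\|f_t\|$ as $t\to\pm\infty$ lie in $L^0_{\rho_\pm}$. Thus

$$z(f_t)=z_{\rho_\pm}\quad\text{for large }\pm t. \tag{9}$$

Applying (9) to polynomials with two components shows that $z_\rho$ is nondecreasing in $\rho$.

Define $\Pi_k$ as the sum of the spaces $L_\rho$ with $z_\rho=N-2k$. For nonzero $f\in\Pi_k$ the two values in (9) coincide. So $z(f_t)$ has no jumps, which proves 2. Property 3 is (9).

If $\dim\Pi_k\ge3$, some nonzero $f\in\Pi_k$ satisfies $f(0)=f'(0)=0$, contrary to 2. Hence $\dim\Pi_k\le2$. When $2k=N$, the single condition $f(0)=0$ similarly gives $\dim\Pi_k\le1$. These upper bounds add up to $N+1=\dim\mathcal P$, so all of them are attained. Together with the monotonicity of $z_\rho$, this proves 1. ∎

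Write the eigenvalues on $\Pi_k$ as $\rho_k\pm i\omega_k$, with $\rho_k$ and $\omega_k^2$ real. Put $\omega_k=0$ if $\Pi_k$ is a line. Let $\phi_k$ be the component of $\phi(\cdot,0)$ in $\Pi_k$. Since $(T-\rho_k)^2=-\omega_k^2$ on $\Pi_k$, the exponential series in (6) sums to

$$\phi(\cdot,t)=\sum_{k=0}^{\lfloor N/2\rfloor}e^{\sigma\rho_kt}\Big(\cos(\omega_kt)\,\phi_k+\sigma\frac{\sin\omega_kt}{\omega_k}(T-\rho_k)\phi_k\Big). \tag{10}$$

The fraction means $t$ when $\omega_k=0$.

**Theorem 2.** *Let the initial coordinates be real and distinct.*

1. *For $\sigma=1$ there is no collapse at any $t\ge0$.*
2. *For $\sigma=-1$ collapse is avoided if and only if $\phi(\cdot,0)\in\Pi_0$, that is,*
$$(T-\lambda_0)(T-\lambda_1)\prod_i\big(x-x_i(0)\big)=0. \tag{11}$$
*Exactly $k_{\max}$ pairs of zeros of (10) leave the real axis. For almost all initial coordinates this number is $\lfloor N/2\rfloor$.*
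3. *Let $\sigma=-1$, let $d=\|\phi(\cdot,0)-\phi_0\|/\|\phi_0\|$ be positive, and let $0<\Delta<\operatorname{Re}(\lambda_1-\lambda_2)$. Then the first collapse occurs at a time*
$$t_0\le C+\Delta^{-1}\log(1/d),$$
*where $C$ depends only on $N$, $b$, $\Delta$ and the norm.*

*Proof.* Initially $z=N$, which is its greatest possible value. So $z$ cannot jump under $e^{tT}$ with $t\ge0$, and 1 follows from Lemma 1. Under $e^{-tT}$ it decreases from $N$ to $N-2k_{\max}$. Its jumps are exactly the collapses, which gives 2.

If $z(f)=N$, then $f$ has a nonzero component $f^{(0)}$ in $\Pi_0$, by monotonicity and property 3 of Theorem 1. The polynomials of norm one with $z=N$ form a compact set. Hence $\|f-f^{(0)}\|\le C_1\|f^{(0)}\|$ whenever $z(f)=N$.

For $f=\phi(\cdot,t)$, the spectral gap gives $\|f-f^{(0)}\|\ge C_2\,d\,e^{\Delta t}\|f^{(0)}\|$ with $C_2>0$. Comparing the two inequalities at $t=t_0$ proves 3. ∎

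The configurations satisfying (11) form a closed curve, the projective line of $\Pi_0$. By continuity, $t_0\to\infty$ as $d\to0$. So there is no uniform bound on $t_0$ if passages through infinity are allowed.

## 5. $N$ particles: time of collapse

We now bound the duration of regular motion. The extremal motion is the one in which all particles arrive together from infinity. It corresponds to $e^{tT}1$.

Let $c(t)$ be the coefficient of $x^N$ in $e^{tT}1$. It satisfies $D(d/dt)c=0$, and (5) gives $c(t)=t^N+O(t^{N+1})$. Hence

$$c(t)=\frac{N!}{2\pi i}\oint\frac{e^{\lambda t}}{D(\lambda)}\,d\lambda, \tag{12}$$

where the contour encloses all roots of $D$. Let $\tau_N=\tau_N(b)$ be the first positive zero of $c$. Put $\tau_N=\infty$ if there is none.

By Lemma 1, for $0<t<\tau_N$ the polynomial $e^{tT}1$ has finite zeros $\xi_1(t)<\dots<\xi_N(t)$, and $\dot\xi=F(\xi)$. The proof of that lemma gives $\xi_i\sim-1/t$ as $t\to0$. If $\tau_N$ is finite, then $\xi_N\to+\infty$ as $t\to\tau_N$, by (7).

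**Lemma 2.** *Let $y(t)$, $0\le t\le t_1$, be a $C^1$ path in the chamber with $\dot y\ge F(y)$. Then $t_1<\tau_N$, and $y(t)>\xi(t)$ for $0<t\le t_1$.*

*Proof.* This is the comparison argument for cooperative systems [13]. The vector $w=y-\xi$ is positive for small $t>0$. It satisfies $\dot w\ge Bw$, where

$$B=\int_0^1F'(\xi+\theta w)\,d\theta$$

has positive off-diagonal entries. As long as $w\ge0$, we have $\dot w_i\ge B_{ii}w_i$, so no component can vanish. Since $y_N$ is bounded, $\xi_N$ cannot tend to $+\infty$ on $[0,t_1]$. ∎

Put

$$b_N=-\inf_{x_1<\dots<x_N}\ \max_i\Big(x_i^2+\sum_{j\ne i}\frac1{x_i-x_j}\Big). \tag{13}$$

**Theorem 3.**

1. *Let a solution of the Hamiltonian system (3) satisfy $p(0)\le-F(x(0))$ and be regular on $[0,t_1]$, $t_1>0$. Then $t_1<\tau_N$ and $x(0)>\xi(t_1)$. The bound $t_1<\tau_N$ also holds on the branch $\sigma=1$.*
2. *For every $t_0\in(0,\tau_N)$ there is a motion with $\sigma=-1$ that is regular on $[0,t_0)$ and collapses at a finite point at time $t_0$.*
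3. *We have $b_N<0$, and $\tau_N$ is finite if and only if $b>b_N$. For $b>b_N$, the curve (11) is a single periodic orbit of unordered configurations, with period $\pi/|\omega_0|$. For $b\le b_N$, it consists of one or two equilibria and orbits connecting them.*

Thus $\tau_N$ is the exact supremum of the collapse time of regular motions with $\sigma=-1$. Part 1 covers a region of the full phase space with nonempty interior.

*Proof.* 1. The vector $u=p+F(x)$ satisfies $\dot u=F'u$. The off-diagonal entries of $F'$ are positive, so the inequality $u\le0$ is preserved. Hence $y(t)=x(t_1-t)$ satisfies $\dot y\ge F(y)$, and Lemma 2 applies. For $\sigma=1$ the lemma applies directly.

2. Let $f=(1+x/L)^N$ with $L>0$. By Lemma 1, $f_t$ has $N$ simple real zeros for all $t>0$. As $L\to\infty$, $f_t\to e^{tT}1$ uniformly on $[0,t_0]$.

Choose $\varepsilon\in(0,t_0)$ so that $e^{tT}1$ does not vanish at $x=0$ for $0\le t\le\varepsilon$. For large $L$ the same is true of $f_t$. Its zeros start at $-L$, cannot cross $0$, and can leave the line only at $+\infty$. They are therefore finite on $[0,\varepsilon]$. They are also finite on $[\varepsilon,t_0]$ for large $L$, because $c>0$ there. The zeros of $f_{t_0-t}$ give the required motion.

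3. We claim that three conditions are equivalent: (i) $\lambda_0$ is real; (ii) $F(x)\le0$ at some point of the chamber; (iii) $\tau_N=\infty$.

If $\lambda_0$ is real, its eigenpolynomial lies in $\Pi_0$ and has degree $N$ by (5). Its zeros are at rest, so $F=0$ there. This gives (ii). Lemma 2, applied to a constant path, shows that (ii) implies (iii). If $\lambda_0$ is not real, then (12) and Theorem 1 give

$$c(t)=2\operatorname{Re}\frac{N!\,e^{\lambda_0t}}{D'(\lambda_0)}+o(e^{\rho_0t}).$$

This function changes sign, so (iii) implies (i).

Condition (ii) defines a half-line of values of $b$ with right endpoint (13). The half-line is closed by (i) and the continuity of the spectrum. Its endpoint is negative because $\sum_iF_i=\sum_ix_i^2+Nb$.

Finally, $T$ is not scalar on $\Pi_0$, since every eigenpolynomial has degree $N$. The description of the curve now follows from the term $k=0$ of (10). ∎

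For example, $N=2$ gives $D=\lambda^3+4b\lambda+2$ and $b_2=-3/4$. At $b=0$, the function $c(t)$ is a positive multiple of

$$e^{-\theta}-2e^{\theta/2}\cos\Big(\frac{\sqrt3}{2}\theta+\frac\pi3\Big),\qquad \theta=2^{1/3}t.$$

This is negative at $t=3.4$, so $\tau_2(0)<3.4$.

## 6. Many particles

Put

$$S(y)=\int_0^\infty\frac{dv}{\sqrt{(y+v)^4+2v}},\qquad s_*=\sup_{y\in\mathbb R}S(y).$$

Splitting the integral at $v=1$ shows that $s_*$ is finite. Also $s_*\ge S(0)=\frac13\,2^{-1/3}B(\frac16,\frac13)>2.2$, where $B$ is the beta function.

**Theorem 4.** *For all $N\ge2$ and $b\ge0$,*

$$\tau_N(b)\le\tau_2(0)\lfloor N/2\rfloor^{-1/3}<3.4\,\lfloor N/2\rfloor^{-1/3}. \tag{14}$$

*For $b=0$,*

$$\tau_N\ge s_*N^{-1/3}\quad\text{for all }N,\qquad \lim_{N\to\infty}N^{1/3}\tau_N=s_*. \tag{15}$$

*Proof of (14).* Let $n=\lfloor N/2\rfloor$. Let $P$ be the mean of the $n$ largest $\xi_i$, and $m$ the mean of the $2n$ largest. Pair terms within a group cancel in its mean. A particle left out when $N$ is odd contributes positive terms. Jensen's inequality therefore gives

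$$\dot P\ge P^2+\frac{n}{2(P-m)},\qquad \dot m\ge m^2+(P-m)^2 .$$

With equality signs, these are the equations for the larger coordinate and the centre of mass of two particles at $b=0$, with lengths multiplied by $n^{1/3}$ and times by $n^{-1/3}$.

On the convex domain $P>m$, each right-hand side increases with the other variable. The proof of Lemma 2 thus applies on every compact subinterval of $(0,\tau_N)$. It bounds the length of that subinterval by $n^{-1/3}\tau_2(0)$.

*Proof of (15).* Put

$$s_N=N^{1/3}\tau_N,\qquad \zeta_i(s)=N^{-1/3}\xi_i(N^{-1/3}s),\qquad g(y,s)=\frac1N\sum_i\frac1{y-\zeta_i(s)} .$$

The function $g$ is the rescaled logarithmic derivative of $e^{tT}1$. Hence $g(y,0)=0$ and

$$g_s+(y^2+g)g_y=1-2yg-\frac{g_{yy}}{2N}. \tag{16}$$

For $y>\zeta_N$ we have $g>0$ and $0<g_{yy}\le2(y-\zeta_N)^{-3}$.

*Lower bound.* We use a moving barrier, in the spirit of [14]. Solve

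$$\dot Y=Y^2+G,\qquad \dot G=1-2YG,\qquad Y(0)=y,\quad G(0)=0.$$

Then $G>0$ for $s>0$, and $\dot Y^2=Y^4+2(Y-y)$. So $Y$ reaches $+\infty$ at time $S(y)$.

Initially $Y>\zeta_N$. While this holds, (16) shows that $w=g(Y,s)$ satisfies

$$\frac d{ds}(G-w)=-(2Y+g_y)(G-w)+\frac{g_{yy}}{2N}.$$

The last term is nonnegative, so $w\le G$. Consequently $Y-\zeta_N\ge1/(NG)$, and $\zeta_N$ cannot reach $Y$. Hence $s_N\ge S(y)$ for every $y$.

*Upper bound.* Suppose that, for some $\varepsilon>0$, we have $s_N\ge s_*+2\varepsilon$ for arbitrarily large $N$. Put $s_1=s_*+\varepsilon$. Since $\dot\zeta_N\ge\zeta_N^2$, we have $\zeta_N(s_1)\le1/\varepsilon$.

Solve $\dot Y=Y^2+g(Y,s)$ backwards from $Y(s_1)=R:=2/\varepsilon$. While $r=Y-\zeta_N$ is positive, we have $Y\le R$ and

$$\dot r\le2Rr+\frac1{Nr}.$$

Therefore

$$r(s)^2\ge e^{-4Rs_1}\varepsilon^{-2}-2s_1/N.$$

For large $N$ it follows that $Y$ exists on $(0,s_1]$, with $r\ge\delta$ for some $\delta>0$ independent of $N$. Equation (16) now gives

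$$\ddot Y\ge2Y^3+\kappa,\qquad \kappa=1-\frac1{N\delta^3}.$$

Also $\dot Y>Y^2$. Multiplying by $\dot Y$ and integrating from any $s'\in(0,s_1)$, we obtain

$$\dot Y^2\ge Y^4+2\kappa\big(Y-Y(s')\big).$$

Thus $s_1-s'\le\kappa^{-1/3}s_*$. Letting $s'\to0$ and then $N\to\infty$ contradicts $s_1=s_*+\varepsilon$. ∎

## 7. Arbitrary momenta

Now let $a<0$, $\gamma_1<0$ and $\gamma_2\le0$ in (1), with $\gamma_3$ arbitrary. This includes all the potentials treated in [5]. After scaling,

$$H=\tfrac12|p|^2-Q(x),\qquad Q=\sum_i\big(\tfrac12x_i^4+bx_i^2+\gamma x_i\big)+\sum_{i<j}\frac1{(x_i-x_j)^2},\qquad b\ge0.$$

The function $Q$ is strictly convex in the chamber. It tends to $+\infty$ at the walls and at infinity. So it has a unique minimum point $x^*$. Put $Q_*=Q(x^*)$ and $E_*=-Q_*$.

Part 2 below is a saddle-point property of the kind familiar in convex variational problems [15].

**Theorem 5.**

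1. *A motion with energy $E\ne E_*$ cannot be regular on an interval longer than $9\big(N/|E-E_*|\big)^{1/4}$.*
2. *For every initial position there is exactly one initial momentum vector for which the motion is regular at all $t\ge0$. This motion tends to $x^*$.*

*Proof.* Let $I=\frac12|x-x^*|^2$. Then $\ddot I=|p|^2+J$, where

$$J=(x-x^*)\cdot\big(\nabla Q(x)-\nabla Q(x^*)\big).$$

Convexity gives $J\ge Q-Q_*$. Every term of $Q$ makes a nonnegative contribution to $J$, and the quartic terms alone give

$$J\ge\tfrac12\sum_i(x_i-x_i^*)^4\ge2I^2/N.$$

Put $\epsilon=|E-E_*|$. Since $E-E_*=\frac12|p|^2-(Q-Q_*)$, averaging the two bounds on $J$ yields

$$\ddot I\ge\epsilon/2+I^2/N. \tag{17}$$

1. The function $I$ is convex, so it has at most two intervals of monotonicity. On either interval, let $r$ be the excess of $I$ over its least value. By (17), $\dot r^2\ge\epsilon r+2r^3/(3N)$. The total duration is at most

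$$2\int_0^\infty\frac{dr}{\sqrt{\epsilon r+2r^3/(3N)}}=B(\tfrac14,\tfrac14)\Big(\frac{3N}{2\epsilon}\Big)^{1/4}<9\Big(\frac N\epsilon\Big)^{1/4}.$$

2. Suppose a motion is regular for all $t\ge0$. If $\dot I>0$ at some time, (17) forces $I$ to become infinite in finite time. Hence $\dot I\le0$ throughout, and

$$\int_0^\infty(Q-Q_*)\,dt\le|\dot I(0)|.$$

Outside any neighbourhood of $x^*$, the function $Q-Q_*$ is bounded below by a positive constant. So $I$ decreases to zero.

If $x$ and $\tilde x$ are two such motions with the same initial position, then $|x-\tilde x|^2$ is convex in $t$, because $Q$ is convex. It vanishes at $t=0$ and tends to zero at infinity. Thus $x=\tilde x$.

For existence, minimize

$$\int_0^\infty\big(\tfrac12|\dot x|^2+Q-Q_*\big)\,dt$$

over paths in the closed chamber with the given initial point. The integral is finite for a path that goes straight to $x^*$ and stays there. A minimizing sequence has derivatives bounded in $L^2$. A subsequence therefore converges locally uniformly, with weakly convergent derivatives. By lower semicontinuity and Fatou's lemma, the limit is a minimizer.

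The minimizer avoids the walls by the strong-force argument [16]. Indeed, for each gap $r=x_{i+1}-x_i$, both $\dot r$ and $1/r$ are square integrable on bounded time intervals, so $\log r$ is bounded there. The minimizer therefore solves the equations of motion for all $t\ge0$. ∎

## 8. Summary

For every $N\ge2$ and the three-parameter class (2) with $\alpha A\neq0$, the Burgers–Hopf motions are given by (10). One branch never collapses, and the other collapses unless (11) holds.

In the original units, the supremum of the collapse time of regular motions on the second branch is $\tau_N|A\alpha^2|^{-1/3}$, where $\tau_N$ is the first positive zero of (12). It is finite exactly when $b>b_N$. For $\alpha\beta\ge0$ it is less than $3.4\,\big(\lfloor N/2\rfloor\,|A|\alpha^2\big)^{-1/3}$. For $\beta=0$ it is asymptotic to $s_*\big(N|A|\alpha^2\big)^{-1/3}$.

For concave external fields, each initial position has exactly one momentum vector that avoids both collision and escape. The corresponding classification for arbitrary momenta with $\gamma_2>0$ is not obtained here.
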